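\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Singularity formation for positive solutions of\\ scalar stretching equations: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[\partial_t\omega=\omega R(\omega)\]
on $\T^d$, where $-R$ is a non-negative Fourier multiplier of order $-s\le0$. Strictly positive smooth solutions are global for every such $R$ if and only if $s\ge d-2$. In particular, they can blow up in every dimension $d\ge3$, and they are global for $R=R_1^2$ on $\T^2$, which answers a question of Bianchini and Elgindi. For $R_1^2$, and for every other non-constant smooth symbol homogeneous of degree zero, a single zero of the datum is enough to allow a singularity.
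\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The scalar stretching equation
\begin{equation}\label{eq}
\partial_t\omega=\omega R(\omega),\qquad \omega(0,\cdot)=\omega_0,
\end{equation}
models vortex stretching \cite{CLM} and, when $R\le0$ and $\omega\ge0$, the stress in a complex fluid \cite{CS}. In the second case the mass of $\omega$ is dissipated, and Constantin and Sun \cite{CS} found a class of large global solutions. Bianchini and Elgindi \cite{BE} gave a general blow-up criterion for \eqref{eq} and proved that dissipation does not prevent singularities: for $R=R_1^2$, the square of a Riesz transform on $\R^2$, some non-negative data supported in a cone blow up. They asked whether \emph{strictly positive} solutions, for instance on $\T^2$, can do the same \cite[Section 3.4]{BE}.

Here we determine when positivity and dissipation together rule out singularities. For dissipative multipliers of order $-s$ on $\T^d$, they do so exactly when $s\ge d-2$. Thus in two dimensions a non-negative solution that blows up must have a zero, and we show that one zero suffices. From dimension three on, there are dissipative operators for which no zero is needed.

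\subsection{Organization of the Paper}

Section \ref{General} removes the sign condition from the criterion of \cite{BE} in the dissipative setting (Theorem \ref{Criterion}) and deduces blow-up with any prescribed non-empty zero set (Theorem \ref{Zero}). Section \ref{Positive} is devoted to the main result, Theorem \ref{Main}, on strictly positive solutions. Section \ref{Remarks} lists what remains open.

\section{General Case}\label{General}

Let $X$ be $\R^d$ or $\T^d=(\R/2\pi\mathbb Z)^d$. We call $R$ \emph{dissipative} if $R=-m(D)$ with $m$ even, bounded and non-negative. A \emph{smooth} function is one that belongs to $L^1$ and to every $H^n$. Equation \eqref{eq} is an ODE in $H^n$ for $n>d/2$, so smooth data have unique maximal smooth solutions. Throughout, we write
\begin{equation}\label{formula}
A=\int_0^t\omega,\qquad g=R(A),\qquad \omega=\omega_0e^g.
\end{equation}
Since $\frac{d}{dt}\int\omega=\langle\omega,R\omega\rangle\le0$, non-negative solutions satisfy $\|\omega\|_{L^1}\le\|\omega_0\|_{L^1}$.

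\begin{hypothesis}
The operator $R$ is dissipative and $\omega_0\ge0$ is smooth. There are $W\ge0$ with $\int W=1$ and $V\in L^p$, for some $p\geq1$, such that $\int WR\phi=\int V\phi$ for all smooth $\phi$, and
\[a:=\exp\int W\log\Big(\frac{\omega_0V_+}{W}\Big)\ >\ b:=\inf_{\lambda>0}\lambda\int\omega_0\exp\Big(\frac{V_-}{\lambda}-1\Big).\]
\end{hypothesis}

Here $V=V_+-V_-$ with $V_\pm=\max(\pm V,0)$. The criterion \cite[Theorem 2.1]{BE} requires $\omega_0V\ge0$, in which case $b=0$.

\begin{theorem}\label{Criterion}
Under the Hypothesis, the lifespan of the smooth solution is at most $1/(a-b)$.
\end{theorem}

\begin{proof}
Let $I=\int Wg$, so that $I'=\int V\omega$. As in \cite{BE}, Jensen's inequality gives $\int V_+\omega\ge ae^I$. For the negative part we use the entropy inequality
\[\int_0^t\!\!\int\omega g=\int_0^t\langle\partial_tA,RA\rangle=\tfrac12\langle A,RA\rangle\le0.\]
From $e^g(v-g)\le e^{v-1}$ we get $\omega V_-\le\lambda\omega g+\lambda\omega_0e^{V_-/\lambda-1}$, and hence $\int_0^t\int\omega V_-\le bt$. Thus $I\ge y:=\int_0^t(ae^I-b)$. Since $y(0)=0$ and $y'\ge ae^y-b$, we have $y\ge0$ and $y'\ge(a-b)e^y$. This forces $t<1/(a-b)$.
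\end{proof}

\subsection{An application: one zero is enough}

\begin{theorem}\label{Zero}
Let $d\ge2$ and let $R$ be dissipative, with a symbol that is homogeneous of degree zero, and smooth and non-constant on the unit sphere. For every closed set $Z$ with $\emptyset\ne Z\ne X$, there is a smooth $\omega_0\ge0$ with $\{\omega_0=0\}=Z$ whose solution blows up in finite time.
\end{theorem}

\begin{proof}
We use a conical weight of the kind introduced in \cite{BE}, following \cite{E}. By the classical theory \cite{SW}, $R$ is a multiple of the identity plus a principal value convolution. The kernel is $K_0(x/|x|)|x|^{-d}$ on $\R^d$, and differs from this by a bounded function on the torus. Here $K_0\not\equiv0$ is smooth, even and of mean zero.

After a translation, some open ball in $X\setminus Z$ touches $Z$ at the origin, with inner normal $\nu$. Since $K_0$ is even, there is an open spherical cap $\Gamma$ on whose closure $K_0(\theta)>0$ and $\theta\cdot\nu>0$. For small $\rho$, the cone $\cC=\{0<|x|\le\rho,\ x/|x|\in\Gamma\}$ misses $Z$. Fix non-negative $w\in C_c^\infty(\Gamma)$ and $\chi\in C_c^\infty([0,1))$, with $\int w=1$ and $\chi=1$ on $[0,\frac12]$. For $0<\gamma\le\frac12$ let
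\[W=|x|^{\gamma-d}w(x/|x|)\chi(|x|/\rho),\qquad V=RW.\]
Both lie in $L^p$ for some $p>1$. For $|x|\le\rho$ we have, uniformly in $\gamma$ and $\rho$,
\[V(x)=|x|^{\gamma-d}\Big(\frac{2^{-\gamma}}{\gamma}K_0(x/|x|)+O(1)\Big)+O(1/\gamma).\]
Indeed, the main term comes from freezing the kernel on $|y|<|x|/2$. The error in doing so is $O(|x|^{\gamma-d})$. So is the contribution of $|y|\ge|x|/2$, by the smoothness of $W$ there and the cancellation of $K_0$. The last term accounts for the bounded part of the kernel.

Choosing first $\gamma$ and then $\rho$ small, we obtain $V\ge|x|^{\gamma-d}$ on $\cC$. Also $|V|\le C|x|^{-d}$ on $X$. We now divide $W$ and $V$ by $\int W$.

Let $\omega_1\ge0$ be smooth, zero outside $\cC$, and equal to $\exp(-|x|^{-\gamma/2})$ on the support of $W$. Then $\int W\log\omega_1>-\infty$, so there is $a_1>0$ such that $a\ge a_1$ whenever $\omega_0\ge\omega_1$. Let $\omega_2\ge0$ be smooth, with zero set $Z$ and with $\omega_2\le\exp(-|x|^{-d-1})$ near the origin. The datum $\omega_0=\omega_1+\delta\omega_2$ has zero set $Z$, and
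\[b\le\lambda\int\omega_1+\delta\lambda\int\omega_2e^{V_-/\lambda}.\]
The last integral is finite for each $\lambda>0$. Taking first $\lambda$ and then $\delta$ small gives $b<a_1$.
\end{proof}

With $\delta=0$ we also obtain compactly supported data. This extends \cite[Theorem 3.1]{BE} to all of these operators.

\section{Strictly positive solutions}\label{Positive}

We now work on $\T^d$. A dissipative operator has \emph{order} $-s$ if $m(\xi)\le C(1+|\xi|)^{-s}$. No smoothness or homogeneity of $m$ is assumed.

\begin{theorem}\label{Main}
Let $d\ge1$ and $s\ge0$.
\begin{enumerate}
\item[(i)] If $s\ge d-2$, then for every dissipative $R$ of order $-s$ and every smooth $\omega_0>0$, the solution of \eqref{eq} is smooth for all $t\geq0$.
\item[(ii)] If $s<d-2$, there are a dissipative $R$ of order $-s$ and a smooth $\omega_0>0$ for which the solution becomes unbounded in finite time. One can take $R\omega=-k*\omega$ with $k\in L^1(\T^d)$.
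\end{enumerate}
\end{theorem}

Together with Theorem \ref{Zero}, part (i) settles the question of \cite{BE} in the following form.

\begin{corollary}
Let $R=R_1^2$ and let $Z\subsetneq\T^2$ be closed. Some smooth $\omega_0\ge0$ with zero set $Z$ blows up in finite time if and only if $Z\ne\emptyset$.
\end{corollary}

\subsection{Global regularity when $s\ge d-2$}

For $R_1^2$, an $H^1$ bound on $f=\log\omega$ was observed in \cite{BE}. We estimate $A$ instead. This works for every symbol and gives dissipation in all directions, which then controls a second derivative.

\begin{proof}[Proof of Theorem \ref{Main}(i)]
Adding a dummy variable if $d=1$, we may assume $d\ge2$ and $s=d-2$. Since $\partial_tf=R(e^f)$, the estimate $\|e^f\|_{H^n}\le C(\|f\|_{\infty})(1+\|f\|_{H^n})$ shows that the solution is smooth as long as $f$ is bounded. We work on a bounded interval of existence, and constants may depend on its length and on $f_0=\log\omega_0$.

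Let $E_n=\|m(D)^{1/2}\nabla^nA\|_{L^2}^2$. The mean of $g=f-f_0$ is bounded, and
\[\|\nabla^ng\|_{H^{d/2-1}}^2\le CE_n,\qquad E_n'=-2\int\nabla^n\omega\cdot\nabla^n(f-f_0).\]
Set
\[\mathcal P=\int\omega|\nabla f|^2,\qquad \mathcal Q=\int\omega|\nabla f|^4,\qquad \mathcal D=\int\omega|\nabla^2f|^2.\]
We have $\nabla\omega=\omega\nabla f$ and $\nabla^2\omega=\omega(\nabla^2f+\nabla f\otimes\nabla f)$. Young's inequality and the bound on the mass therefore give
\[E_1'+\mathcal P\le C,\qquad E_2'+\mathcal D\le C\mathcal Q+C.\]
By the first inequality, $\|f\|_{H^{d/2}}$ and $\int\mathcal P\,dt$ are bounded. Consequently
\[\|\nabla f\|_{L^{2d}}^2\le C\|f\|_{H^{(d+1)/2}}^2\le C\|f\|_{H^{d/2}}\|f\|_{H^{d/2+1}}\le C(1+E_2)^{1/2}.\]
The embedding $W^{1,1}\subset L^{d/(d-1)}$ now yields
\[\mathcal Q\le\big\|\omega|\nabla f|^2\big\|_{L^{d/(d-1)}}\|\nabla f\|_{L^{2d}}^2\le C\big(\mathcal P+\mathcal P^{1/2}(\mathcal D+\mathcal Q)^{1/2}\big)(1+E_2)^{1/2}.\]
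Hence $\mathcal Q\le\delta\mathcal D+C_\delta\mathcal P(1+E_2)$ for every $\delta>0$, and so $E_2'\le C(1+\mathcal P)(1+E_2)$. By Gr\"onwall's lemma, $f$ is bounded in $H^{d/2+1}\subset L^\infty$.
\end{proof}

\subsection{Scales and sites}

The rest of this section proves part (ii), so $d\ge3$ and $0\le s<d-2$. The kernel will be a sum $k=\sum k_j$. Through $k_j$, four narrow peaks of $\omega$ at level $j-1$ raise four narrower peaks at level $j$. Because $\hat k_j\ge0$, this kernel also tends to flatten the peaks that drive it. We make that effect cancel among the four peaks, and we use dissipation to show that the cancellation is stable.

The idea of designing an operator to carry a cascade is taken from Tao \cite{Tao}. Positive-definite kernels and sharply peaked solutions are familiar from selection models \cite{JR,LMP}. We use no results from these papers.

Fix $0<\epsilon\le\frac1{100}$ so small that
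\[\alpha=\tfrac12-\epsilon,\qquad\beta=1+3\epsilon\qquad\text{satisfy}\qquad\eta:=d\alpha-\beta>s\alpha.\]
This is possible because $s<d-2$. The length, mass and height of level $j$ are
\[L_j=(j!)^{-\alpha},\qquad\mu_j=(j!)^{-\beta},\qquad H_j=\mu_jL_j^{-d}=(j!)^\eta.\]
We also set $n_j=\lceil j^{1+\epsilon}\rceil$ and $r_j=j^{-(1-\epsilon)/2}L_j$, and note that $r_{j-1}/L_j\to0$. Fix an integer $K$ with $\eta K\ge d+7$, and let $q=2K+d+15$.

All levels satisfy $j\ge J$, where $J$ is large and chosen last. Constants $c,C$ are independent of $J$ and of the level, and $o(1)$ refers to $J\to\infty$.

Let $a_j$ be the reciprocal of a prime in $(2^j,2^{j+1})$, and define
\[S_j=\{(\pm a_j,\pm a_j,0,\dots,0)\},\qquad\cC_j=S_j+B(0,r_j),\qquad\cB_j=S_j+B(0,2L_j).\]

\begin{lemma}\label{Arithmetic}
Let $c_i$, $i\ge J-1$, be integers with $|c_i|\le i^4$, of which at least one and at most six are non-zero. If $i_0$ is the least index with $c_{i_0}\ne0$, then $|\sum c_ia_i|\ge2^{-Ci_0}$.
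\end{lemma}

\begin{proof}
List the indices with non-zero coefficient as $i_0<i_1<\cdots$. Stop at the first $i_u$ that is either last or satisfies $i_{u+1}>20i_u$. Then $i_u\le20^5i_0$. The sum up to $i_u$ is non-zero, because the prime $1/a_{i_0}$ does not divide $c_{i_0}$, and its denominator is at most $2^{7i_u}$. The remaining terms total at most $5\cdot2^{-10i_u}$ in absolute value.
\end{proof}

\subsection{The kernel and the datum}

Write $\operatorname{av}$ for the average over the circle.

\begin{lemma}\label{Pattern}
For each integer $n\ge1$ there are even trigonometric polynomials $P,Q$ of degree at most $Cn^2$, with only even and only odd frequencies respectively, such that
\begin{gather*}
|Q|\le P,\qquad Q\cos\theta\ge0,\qquad\operatorname{av}(Q\cos\theta)=1,\\
\operatorname{av}P\le Cn,\qquad\operatorname{av}(P\cos^2\theta)\le C/n,\qquad|\operatorname{av}(P\cos\theta\cos p\theta)|\le\tfrac18\quad(p\in\mathbb Z).
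\end{gather*}
\end{lemma}

\begin{proof}
Let $\Psi_\nu$ be $\sin^{2\nu^2}\theta$ divided by its average. Then $\Psi_\nu\le C\nu e^{-\nu^2\cos^2\theta}$ and $\operatorname{av}(\Psi_\nu\cos^2\theta)=1/(2\nu^2+2)$. Put
\[P_\nu=\nu(1+\nu^2\cos^2\theta)\Psi_\nu,\qquad Q_\nu=2\nu^2\Psi_\nu\cos\theta.\]
We have $|Q_\nu|\le P_\nu$, $\operatorname{av}(Q_\nu\cos\theta)\ge\frac12$, $\operatorname{av}P_\nu\le2\nu$ and $\operatorname{av}(P_\nu\cos^2\theta)\le C/\nu$. Moreover, $\operatorname{av}(P_\nu\cos\theta\cos p\theta)$ vanishes for even $p$, and for odd $p$
\[|\operatorname{av}(P_\nu\cos\theta\cos p\theta)|\le C\min(|p|/\nu,\ \nu/|p|).\]
The first bound follows from $|\cos p\theta|\le|p||\cos\theta|$. The second follows by integration by parts, since $P_\nu\cos\theta$ is $O(\nu)$ and has a bounded number of intervals of monotonicity.

Sum $P_\nu$ and $Q_\nu$ over $\nu=n,2n,\dots,2^{u-1}n$, and divide both sums by $\sum_\nu\operatorname{av}(Q_\nu\cos\theta)\ge u/2$. The last quantity in the lemma is then at most $C/u$. A large absolute constant $u$ completes the proof.
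\end{proof}

Take $n=n_j$ and write $\theta_i=a_{j-1}\xi_i$, $\theta_i'=a_j\xi_i$. Define a finitely supported signed measure $\kappa_j$ by
\[\hat\kappa_j(\xi)=P(\theta_1)+P(\theta_2)-\big[Q(\theta_1)\cos\theta_2+Q(\theta_2)\cos\theta_1\big]\cos\theta_1'\cos\theta_2'\ \ge0.\]
By Lemma \ref{Arithmetic}, distinct frequencies in the four angles give distinct atoms, at least $2^{-Cj}$ apart. The measure is invariant under coordinate reflections, and it has the following properties.
\begin{itemize}
\item[(K1)] There are at most $Cn_j^2$ atoms, each of weight $O(n_j)$. The first two coordinates of an atom have the form $pa_{j-1}+p'a_j$ with $|p|\le j^3$, $|p'|\le1$ and $p+p'$ even. The other coordinates vanish.
\item[(K2)] The weight at $y-y'$ is $-\frac14$ for all $y\in S_j$ and $y'\in S_{j-1}$.
\item[(K3)] The measure $w_j=-\kappa_j*\sum_{y\in S_{j-1}}\delta_y$ has weight $1$ at each point of $S_j$. Its other weights are at most $\frac34$ in absolute value, and those on $S_{j-1}$ are $O(1/n_j)$.
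\end{itemize}
To check (K3), write
\begin{align*}
\hat w_j={}&-4[P(\theta_1)+P(\theta_2)]\cos\theta_1\cos\theta_2\\
&+4\cos\theta_1'\cos\theta_2'\,\big[Q(\theta_1)\cos\theta_1\cos^2\theta_2+Q(\theta_2)\cos\theta_2\cos^2\theta_1\big].
\end{align*}
The Fourier coefficients of the first line are at most $\frac12$ in absolute value, and equal $-4\operatorname{av}(P\cos^2\theta)$ at the frequencies $(\pm1,\pm1)$. The last bracket has mean $1$. Its other coefficients are bounded by $\frac12+\frac14$, because $Q\cos\theta$ is non-negative with mean $1$.

Let $\psi\neq0$ be smooth, radial and supported in $B(0,\frac12)\subset\R^d$. Let $\varphi$ be the multiple of $\Delta^q\psi*\Delta^q\psi$ with $\varphi(0)=1$. Then $\hat\varphi\ge0$, so $|\varphi|\le1$ and $\varphi(z)\le1-c|z|^2$ for $|z|\le2$. All moments of $\varphi$ of order less than $4q$ vanish. Define
\[k_j=\frac{n_j}{\mu_{j-1}}\,\kappa_j*\varphi(\cdot/L_j),\qquad k=\sum_{j\ge J}k_j,\qquad R\omega=-k*\omega.\]
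By (K1),
\begin{equation}\label{kbounds}
\|\nabla^nk_j\|_\infty\le C_nj^{1-\epsilon}\mu_j^{-1}L_j^{-n},\qquad\|k_j\|_{L^1}\le j^4/H_j,
\end{equation}
and $0\le\hat k_j(\xi)\le Cj^4H_j^{-1}(L_j|\xi|)^{-s}$ for $\xi\neq0$. Since $\eta>s\alpha$, we have $k\in L^1$, and $R$ is dissipative of order $-s$.

The datum is $\omega_0=e^{G_J}$, where
\[G_J(x)=D_J\sum_{y\in S_J}\varphi\Big(\frac{x-y}{L_J}\Big),\qquad D_J=d\log(1/L_J)\in[J,n_J].\]
It is smooth and strictly positive, and $\int\omega_0\le C$. By uniqueness, the solution is even in each coordinate.

We also need to know that different levels do not overlap by accident. Let
\[\Sigma_j=\operatorname{supp}\kappa_j+(S_{j-1}\cup S_j\cup S_{j+1}),\qquad U_j=\Sigma_j+B(0,2L_j).\]
Then $\cB_j\subset U_j$ and $|U_j|\le j^3L_j^d$.

\begin{lemma}\label{Separation}
(a) Let $i\le l$, $y\in\Sigma_i$ and $y'\in\Sigma_l$. If $B(y,2L_i)$ meets $B(y',2L_l)$, then $y=y'$ and $l\le i+2$. If $i<l$ and $y$ is an atom of both $w_i$ and $w_l$, then $l=i+1$ and $y\in S_i$.

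(b) Let $i>l/4$, $x\in\operatorname{supp}\kappa_i$, $y'\in S_j$ and $y\in S_l$, with $|x+y'-y|\le L_i+L_j+2L_l$. If $j\ne l$, then $\{j,l\}=\{i-1,i\}$ and $x=y-y'$. If $j=l$ and $i\le l+1$, then again $x=y-y'$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Arithmetic} to each coordinate, using that $L_{\lfloor u/4\rfloor}\ll2^{-Cu}$ for large $u$.

(a) The first two coordinates of $y$ are combinations of $a_{i-1},a_i,a_{i+1}$ whose coefficients have odd sum. If $l\ge i+3$, one of these three numbers therefore survives in $y-y'$. If $l\le i+2$, all indices in $y-y'$ are at most $i+3$. So $|y-y'|\ge2^{-Ci}$, unless $l\le i+2$ and $y=y'$. Atoms of $w_i$ involve only $a_{i-1}$ and $a_i$. A common atom of $w_i$ and $w_l$ must then have $l=i+1$ and involve $a_i$ alone. The formula for $\hat w_i$ places it in $S_i$.

(b) Suppose that $j\ne l$ and $\{j,l\}\ne\{i-1,i\}$, and let $u=\min(j,l)$. If $u\notin\{i-1,i\}$, then $a_u$ survives in $x+y'-y$. Otherwise the coefficients of $a_{i-1}$ and $a_i$ have odd sum, so an index at most $u+1$ survives. Either way $|x+y'-y|\ge2^{-Cu}$, a contradiction. In the remaining cases all indices are at most $l+1$ and $j\geq l-1$, so $x+y'-y$ must vanish.
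\end{proof}

\subsection{The bootstrap}

Suppose, for a contradiction, that the solution is smooth on $[0,1]$. For $F$ supported in $\cC_j$, let $\bar F$ be the function on $\cC_j$ obtained by averaging its four profiles:
\[\bar F(y+z)=\frac14\sum_{y'\in S_j}F(y'+z)\qquad(y\in S_j,\ |z|<r_j).\]
With $A$ as in \eqref{formula}, set
\[A_j=A\mathbf 1_{\cC_j},\qquad A^\flat=A-\sum_jA_j,\qquad M_j=\frac14\int A_j.\]
By symmetry, $\bar A_j(y+z)$ is even in $z$. Let $t_*\le1$ be the largest time up to which the following hold for all $j\ge J$:
\begin{align}
&M_j\le\mu_j,\tag{B1}\\
&A_j\le j^dH_j,\tag{B2}\\
&A^\flat\le3+\sum_ii^{-q}H_i\mathbf 1_{U_i},\tag{B3}\\
&\delta_j:=\sum_{j/4<i\le j+1}\|k_i*(A_j-\bar A_j)\|_\infty+\sum_{i\ge j+2}\|k_i*A_j\|_\infty\le j^{-2}.\tag{B4}
\end{align}
From now on $t\le t_*$. We first describe $\log\omega=G_J-k*A$ on the whole torus, and then more precisely on each $\cB_l$.

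\paragraph{The global picture.} By \eqref{kbounds},
\[\|k_i*(H_j\mathbf 1_{U_j})\|_\infty\le\min\big(i^4H_j/H_i,\ ij^3\mu_j/\mu_i\big)\le\max(i,j)^4\,2^{-|i-j|}.\]
Hence (B3) and (B1) give
\begin{equation}\label{small}
\|k_i*A^\flat\|_\infty\le Ci^{4-q},\qquad\|k_i*A_j\|_\infty\le Ci^{1-\epsilon}\mu_j/\mu_i.
\end{equation}
The second bound, summed over $j\ge i+2$, is $O(i^{-1-7\epsilon})$. Define $G_j=-k_j*\bar A_{j-1}$ for $j>J$, and $\tilde G_j=-k_j*(A_j+A_{j+1})$ for $j\geq J$. All other contributions to $k*A$ are summable by \eqref{small} and (B4), so
\begin{equation}\label{global}
\log\omega=\sum_{j\ge J}(G_j+\tilde G_j)+o(1),\qquad|\tilde G_j|\le Cj^{1-\epsilon}.
\end{equation}
Both $G_j$ and $\tilde G_j$ vanish outside $U_j$. For $j>J$,
\begin{equation}\label{drive}
G_j=D_j\,w_j*F_j(\cdot/L_j),\qquad D_j=n_jM_{j-1}/\mu_{j-1}\le n_j,
\end{equation}
where $F_j$ is the convolution of $\varphi$ with an even probability measure on $B(0,r_{j-1}/L_j)$. Thus $F_j$ is even, $|F_j|\le1$, and $F_j=\varphi+o(1)$ in each $C^n$. The function $G_J$ has the same form, with $F_J=\varphi$ and $w_J$ restricted to $S_J$.

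Let $\Omega_l(t)$ be the common value of $\omega$ on $S_l$. By Lemma \ref{Separation}(a) and (K3),
\begin{equation}\label{peak}
\log\Omega_l=D_lF_l(0)+O(l^{1-\epsilon}).
\end{equation}

\paragraph{The local picture.} Fix $l$. Since $\|A\|_{L^1}\le C$, the gradient of $-\sum_{i\le l/4}k_i*A$ is at most $Cl^2(l!)^{(\alpha+\beta)/4}$. This function takes a single value $c_l(t)$ on $S_l$, and so it equals $c_l+O(l^2(l!)^{-1/10})$ on $\cB_l$.

Among the terms $k_i*A_j$ with $i>l/4$ and $j\ne l$, only $k_l*A_{l-1}$ and $k_{l+1}*A_{l+1}$ reach $\cB_l$, by Lemma \ref{Separation}(b). By (K2), each has the same profile on the four balls, and the first equals $-G_l$ there. (For $l=J$ the first term is absent, and $G_J$ comes from the datum.) Using \eqref{small} for $A^\flat$, we obtain on $\cB_l$
\begin{equation}\label{local}
\log\omega=\bar g-h+\zeta,\qquad|h|\le\delta_l\le l^{-2},\qquad|\zeta|\le l^{6-q},
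\end{equation}
where
\begin{align*}
\bar g&=c_l+G_l-\sum_{l/4<i\le l}k_i*\bar A_l-k_{l+1}*(\bar A_l+A_{l+1}),\\
h&=\sum_{l/4<i\le l+1}k_i*(A_l-\bar A_l)+\sum_{i\ge l+2}k_i*A_l.
\end{align*}
For $l/4<i\le l+1$ and $F$ supported in $\cC_l$, the function $k_i*\bar F$ also has the same profile on the four balls of $\cB_l$. This follows from Lemma \ref{Separation}(b), because $\sum_{y'\in S_l}\kappa_i(\{y-y'\})$ does not depend on $y\in S_l$. In particular, for these $i$,
\begin{equation}\label{orth}
\langle\bar F,k_i*(F'-\overline{F'})\rangle=0\qquad\text{for $F,F'$ supported in $\cC_l$}.
\end{equation}
Taking the terms of $\bar g$ in order, we may now write, for any $y\in S_l$ and $|z|<2$,
\begin{equation}\label{profile}
\bar g(y+L_lz)=c_l+D_lF_l(z)+Y_1(z)+Y_2(z),
\end{equation}
where $Y_1$ is even and
\[|\nabla^nY_1|\le C_nl^{1-\epsilon},\qquad|\nabla^nY_2|\le C_nl^{n/2}\qquad(n\ge0).\]
The bound on $Y_1$ follows from \eqref{kbounds} and (B1). The bound on $Y_2$ is where the cancellation enters. We have $-k_{l+1}*\bar A_l=G_{l+1}$, whose amplitude on $S_l$ is $O(D_{l+1}/n_{l+1})=O(1)$ by (K3). The amplitude of $k_{l+1}*A_{l+1}$ there is at most $n_{l+1}\mu_{l+1}/\mu_l\le1$ by (K2). Both terms vary on the scale $L_{l+1}\ge l^{-1/2}L_l$. Finally, comparison with \eqref{peak} shows that $c_l=O(l^{1-\epsilon})$.

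\subsection{Concentration}

Call level $l$ \emph{active} at time $t$ if $D_l(t)\ge l$. If it is not active, then $\bar g\le2l$ on $\cB_l$, and $e^{2l}\le l^{-3q}H_l$.

If it is active, then $F_l+Y_1/D_l$ is even and equals $\varphi+o(1)$ in $C^2$. Since $Y_2$ is bounded,
\[c\,\Omega_le^{-CD_l|z|^2}\le\omega(y+L_lz)\le C\,\Omega_le^{-cD_l|z|^2}\qquad(y\in S_l,\ |z|<2).\]
Integrating the lower bound over $|z|\le D_l^{-1/2}\le r_l/L_l$, and using $(1+\epsilon)d/2<d-1$, we find
\begin{equation}\label{growth}
M_l'\ge l^{1-d}L_l^d\,\Omega_l\qquad\text{while level $l$ is active}.
\end{equation}
By (B1), the integral of $\Omega_l$ over the active times is at most $l^{d-1}H_l$. At those times $D_l|z|^2\ge l^\epsilon$ outside $\cC_l$. Combining the two cases gives
\begin{equation}\label{conc}
\int_0^t\sup_{\cB_l}e^{\bar g}\le Cl^{d-1}H_l,\qquad\int_0^t\sup_{\cB_l\setminus\cC_l}e^{\bar g}\le l^{-2q}H_l.
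\end{equation}
Since $\omega\le2e^{\bar g}$ on $\cB_l$, (B2) holds with an extra factor $\frac12$, and $A\le l^{-q}H_l$ on $\cB_l\setminus\cC_l$.

Now let $x$ lie in no $\cB_j$. If it lies in no $U_j$, then $\omega(x)\le2$ by \eqref{global}. Otherwise, Lemma \ref{Separation}(a) shows that the indices $j$ with $x\in U_j$ differ by at most two. It also shows that $x\in\operatorname{supp}w_j+B(0,2L_j)$ for at most one of them. Call that index $l$, or let $l$ be any of them if there is none. By (K3), \eqref{global} and \eqref{drive},
\[\log\omega(x)\le\tfrac34D_l+Cl^{1-\epsilon}.\]
With \eqref{peak}, this gives $\omega(x)\le e^{2l}+e^{-l/8}\Omega_l$. Thus $A(x)\le l^{-q}H_l$ by \eqref{conc}. We conclude that (B3) holds with $2$ in place of $3$.

\subsection{Stability of the cancellation}

To improve (B4) we use $\hat k_i\ge0$. By \eqref{orth},
\[\mathcal E:=\int A_lh=\sum_{l/4<i\le l+1}\langle A_l-\bar A_l,k_i*(A_l-\bar A_l)\rangle+\sum_{i\ge l+2}\langle A_l,k_i*A_l\rangle.\]
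Every term is non-negative, and $\mathcal E'=2\int_{\cC_l}\omega h$. Since $he^{-h}\le h$, \eqref{local} gives $\omega h\le e^{\bar g}h+2|\zeta|e^{\bar g}$. The function $e^{\bar g}\mathbf 1_{\cC_l}$ has four equal profiles, so another use of \eqref{orth} yields
\begin{equation}\label{energy}
\tfrac12\mathcal E'\le\sum_{i\ge l+2}\int_{\cC_l}e^{\bar g}\,k_i*A_l+Cl^{6-q}L_l^d\sup_{\cB_l}e^{\bar g}.
\end{equation}

Let $\chi$ be a standard cutoff, equal to $1$ on $\cC_l$ and supported in $S_l+B(0,2r_l)$. By (B4), replacing $\mathbf 1_{\cC_l}$ by $\chi$ changes the sum in \eqref{energy} by at most $CL_l^d\sup_{\cB_l\setminus\cC_l}e^{\bar g}$.

The function $D_lF_l+Y_1$ in \eqref{profile} is even, and its derivatives are $O(l^{1+\epsilon})$. On $|z|\le2r_l/L_l$ its gradient is therefore $O(l^{1/2+3\epsilon/2})$. It follows that
\[\|\nabla^n(\chi e^{\bar g})\|_\infty\le C_n(l^{3/5}/L_l)^n\sup_{\cB_l}e^{\bar g}.\]
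For $i\ge l+2$ we have $l^{3/5}L_i/L_l\le l^{-1/4}$. Taylor's formula and the vanishing moments of $\varphi$ then give
\[\|k_i*(\chi e^{\bar g})\|_\infty\le Ci^4H_i^{-1}l^{-q}\sup_{\cB_l}e^{\bar g}.\]
As $\|A_l\|_{L^1}\le4H_lL_l^d$, the modified sum is at most $Cl^{4-q}L_l^d\sup_{\cB_l}e^{\bar g}$. Integrating \eqref{energy} in time and using \eqref{conc}, we arrive at
\[\mathcal E\le l^{d+6-q}\mu_l.\]

By Cauchy--Schwarz in Fourier variables, $\|k_i*F\|_\infty^2\le k_i(0)\langle F,k_i*F\rangle$. For $i\le l+K$ we have $k_i(0)\le l^{2K+1}/\mu_l$. By the choice of $q$, each of the corresponding terms of $\delta_l$ is at most $l^{-4}$, and there are at most $2l$ of them. For the remaining terms, \eqref{kbounds} and (B2) give
\[\sum_{i>l+K}\|k_i\|_{L^1}\|A_l\|_\infty\le Cl^{4+d-\eta K}\le Cl^{-3}.\]
Hence $\delta_l\le\frac12l^{-2}$.

\subsection{Blow-up}

We claim that (B1) is strict at $t_*$. Suppose that $M_{l-1}(t_*)=\mu_{l-1}$ for some $l>J$. Since $M_{l-1}'\le\int\omega\le C$, we have $M_{l-1}\ge\mu_{l-1}/2$ on a subinterval of $[0,t_*]$ of length $c\mu_{l-1}$. There $D_l\ge n_l/2$, so level $l$ is active, and $\log\Omega_l\ge n_l/4$ by \eqref{peak}. Now \eqref{growth} gives
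\[M_l(t_*)\ge c\,\mu_{l-1}\,l^{1-d}L_l^d\exp(l^{1+\epsilon}/4)>\mu_l,\]
because $\log(1/L_l)\le l\log l$. This contradicts (B1), and the claim follows.

Next we show that $t_*=1$. Let $\Lambda<\infty$ be the maximum of $\omega$ on $[0,1]\times\T^d$. Then $M_j/\mu_j\le C\Lambda/H_j$, so only finitely many of the conditions (B1) can fail on $[0,1]$, and these are strict at $t_*$. Conditions (B2) and (B3) hold at $t_*$ with a margin of at least $1$, while $\partial_tA\le\Lambda$. Finally, $j^2\delta_j(t_*)\le\frac12$, and $j^2\delta_j$ is Lipschitz in time uniformly in $j$, by \eqref{kbounds}. If $t_*<1$, all four conditions would thus persist beyond $t_*$.

However, level $J$ is always active, and $L_J^d\,\Omega_J\ge\exp(-CJ^{1-\epsilon})$ by \eqref{peak} and the choice of $D_J$. Therefore \eqref{growth} gives
\[M_J(1)\ge J^{1-d}\exp(-CJ^{1-\epsilon})>\mu_J,\]
which contradicts (B1). So the solution is not smooth on $[0,1]$.

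Since $k\in L^1$, a bound on $\omega$ would bound $|\log\omega|$ and allow the solution to be continued. Hence $\omega$ becomes unbounded no later than $t=1$. This proves Theorem \ref{Main}(ii). \qed

\section{Some Concluding Remarks}\label{Remarks}

Theorem \ref{Main} is sharp for the class of dissipative multipliers of a given order, but the operator in part (ii) is built for the purpose and its symbol is not homogeneous. We do not know whether strictly positive solutions can blow up for the particular operator $R_1^2$ when $d\ge3$. In two dimensions, the data of Theorem \ref{Zero} vanish to infinite order at the vertex of the cone. Our arguments do not decide whether a zero of finite order can produce a singularity.

\end{document}
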